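# A short proof of the frame comparison theorem for local superconformal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahner, Raghavendran, Saberi and Williams attach a dg Lie superalgebra $\operatorname{Conf}(\mathfrak n)$ to a supertranslation algebra $\mathfrak n$. Their comparison theorem identifies a quotient of its even part, up to quasi-isomorphism, with the dg Lie algebra of $\mathfrak g_0$-frames on spacetime. We give a short proof from the definitions, with no spectral sequence and no computation of the cohomology of either side. When derivations are expanded in the supersymmetry generators, the differential acts only on the coefficients. One Euler homotopy then contracts the cokernel of the comparison map.

## 1. The theorem

### Setting

The definitions are those of [1], and as there we work on flat superspace. Scalars are real or complex, and repeated indices are summed.

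Let $\mathfrak n=\Sigma\oplus V$ be a supertranslation algebra: $\Sigma$ and $V$ are finite-dimensional, and the only bracket is a map $\gamma:\operatorname{Sym}^2\Sigma\to V$. **Throughout, $\gamma$ is surjective.** The Lie algebra $\mathfrak g_0$ of degree-zero derivations of $\mathfrak n$ consists of the pairs $g=(g_1,g_2)\in\operatorname{End}\Sigma\oplus\operatorname{End}V$ with
$$g_2\gamma(s,s')=\gamma(g_1s,s')+\gamma(s,g_1s').$$
By surjectivity, $g_1$ determines $g_2$.

Let $\mathcal C$ and $T$ be the smooth functions and vector fields on an open subset of $\mathbb R^{\dim V}$, with coordinates $x^\mu$. Let $\theta^a$ be odd and $\lambda^a$ even coordinates on $\Sigma$. The structure sheaf of superspace is
$$A=\mathcal C[\theta,\lambda]/(q^\mu),\qquad q^\mu=\gamma^\mu_{ab}\lambda^a\lambda^b,$$
with differential
$$d=d_K+\omega^\mu\partial_\mu,\qquad d_K=\lambda^a\frac{\partial}{\partial\theta^a},\qquad \omega^\mu=dx^\mu=-\gamma^\mu_{ab}\lambda^a\theta^b .$$
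The cohomological *degree* counts the $\lambda$'s, and Koszul signs count the $\theta$'s. The *length* counts both, and $A_n$ denotes the part of length $n$.

The local superconformal algebra is $\operatorname{Conf}=\operatorname{Der}A$, with differential $\delta=[d,-]$. A derivation $X$ acts on $\mathcal C$ by the chain rule. It is therefore the same as a choice of values $Xx^\mu,X\theta^a,X\lambda^a\in A$ subject to the one condition
$$\gamma(X\lambda,\lambda)=0\quad\text{in }A\otimes V. \tag{1}$$

Let $\operatorname{Conf}_t$ be the derivations of *level* $t$ (the "totalized degree" of [1]), meaning that $Xx^\mu\in A_{t+2}$ and $X\theta^a,X\lambda^a\in A_{t+1}$. The lowest level is $\operatorname{Conf}_{-2}=T$. Put
$$\operatorname{Conf}_+=\bigoplus_{t\text{ even}}\operatorname{Conf}_t,\qquad I=\bigoplus_{t\ge2\text{ even}}\operatorname{Conf}_t .$$

The dg Lie algebra $\mathcal L_{\mathfrak g_0}$ of $\mathfrak g_0$-frames has
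$$\mathcal L^0=T\ltimes(\mathcal C\otimes\mathfrak g_0),\qquad \mathcal L^1=V^\vee\otimes T .$$
Write $f\in\mathcal L^1$ as a tuple $(f_\nu)$ of vector fields. For $\xi\in T$ and $g\in\mathcal C\otimes\mathfrak g_0$, the brackets involving $f$ are
$$[\xi,f]_\nu=[\xi,f_\nu],\qquad [g,f]_\nu=-(g_2)^\mu_\nu f_\mu,\qquad [f,f']=0 .$$
The differential is $[e,-]$, where $e_\nu=\partial_\nu$ is the background frame.

Following [1], we turn these elements into derivations of $A$:

* $\hat\xi=\xi^\mu\partial_\mu$;
* $\hat g$ is $\mathcal C$-linear, with $\hat g\theta=-g_1\theta$ and $\hat g\lambda=-g_1\lambda$;
* $\hat f=\omega^\nu f_\nu$.

Let $\phi(\ell)$ be the class of $\hat\ell$ modulo $I$.

Finally, let $\Sigma_0=\{s\in\Sigma:\gamma(s,-)=0\}$. In [1, §4.2], $\operatorname{Conf}$ is taken to lie in nonnegative degrees ("the weight is bounded from below by zero"). By (1), its negative-degree part is $\mathcal C[\theta]\otimes\Sigma_0$, so this premise says exactly that $\Sigma_0=0$. It holds for all the standard supertranslation algebras.

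> **Theorem** ([1, §4.2]).
>
> (a) $I$ is a dg ideal, so $\operatorname{Conf}_+\to\operatorname{Conf}_+/I$ is a strict map of dg Lie algebras.
>
> (b) $\phi:\mathcal L_{\mathfrak g_0}\to\operatorname{Conf}_+/I$ is an injective strict map of dg Lie algebras.
>
> (c) Under the premise $\Sigma_0=0$, the map $\phi$ is a quasi-isomorphism.

The premise in (c) cannot be dropped. Section 4 shows this and gives the correct statement for $\Sigma_0\ne0$, so every surjective $\gamma$ is covered.

### The previous proof, and what is new

The only earlier proof I know is the one in [1]. It deduces (c) from a separate theorem on universal component fields [1, §3.2]. That theorem concerns the associated graded complex for the filtration by order of differential operators. Its proof introduces a second filtration and runs the resulting spectral sequence. At level zero this means analysing a diagram with six terms and seven arrows, including a Koszul homology computation. One must then match the resulting classes with $\mathcal L_{\mathfrak g_0}$ and pass back to the full differential.

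The proof below replaces all of this by two observations.

1. The supersymmetry generators commute with $d$. In the frame they provide, $\operatorname{coker}\phi$ is a direct sum of copies of the length-one and length-two parts of $\bar A=A/(dx^\mu)$, with no arrows between the summands.
2. The Koszul homotopy $\theta^a\partial/\partial\lambda^a$ does not act on $A$, but it does act on $\bar A$.

This gives an explicit, $\mathcal C$-linear contraction of the cokernel. The theorem on universal component fields becomes a corollary instead of an input. Part (a) follows from recognizing $I$ as the kernel of a representation.

The map $\phi$ and the bracket computation in Step 2 come from [1]. The commutation of supersymmetry generators with covariant derivatives is classical [2], and [1] notes that it accounts for the local supersymmetry classes. The Euler homotopy is the standard one for the Koszul complex. It is used in [3], for example, for linear subspaces of the nilpotence variety.

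## 2. Proof of the theorem

**Step 1: the ideal.** Elements of $\operatorname{Conf}_+$ do not lower length, so $\operatorname{Conf}_+$ acts on $A/A_{\ge3}$. Evaluating on $x,\theta,\lambda$ shows that the kernel of this action is exactly $I$. Hence $I$ is an ideal. It is a dg ideal because $d\in\operatorname{Conf}_+$. This proves (a).

We write $\equiv$ for equality modulo $I$. To compute modulo $I$, one discards terms of length at least three.

**Step 2: the embedding.** The derivations $\hat\xi$ and $\hat g$ form the natural action of $T\ltimes(\mathcal C\otimes\mathfrak g_0)$ on $A$, so they have the brackets of $\mathcal L^0$. The definition of $\mathfrak g_0$ gives $\hat g\omega^\mu=-(g_2)^\mu_\nu\omega^\nu$. Since $\hat f$ raises length by two,
$$[\hat\xi,\hat f]=\omega^\nu[\xi,f_\nu],\qquad [\hat g,\hat f]\equiv(\hat g\omega^\mu)f_\mu=\widehat{[g,f]},\qquad [\hat f,\hat f']\equiv0 .$$
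Thus $\phi$ preserves brackets.

The operator $d_K$ commutes with $\hat\xi$ and $\hat g$. It also satisfies $[d_K,\hat f]=0$, because $d_K\omega^\mu=-q^\mu=0$ in $A$. As $d=d_K+\hat e$, we get $\delta\hat\ell=[\hat e,\hat\ell]\equiv\widehat{[e,\ell]}$.

Surjectivity of $\gamma$ makes the $\omega^\mu$ linearly independent over $\mathcal C$, and $g_1$ determines $g$. So $\phi$ is injective, which proves (b).

**Step 3: the cokernel.** Consider the supersymmetry generators
$$Q_a=\frac{\partial}{\partial\theta^a}+\gamma^\mu_{ab}\theta^b\partial_\mu .$$
Clearly $\delta\partial_\mu=0$. Also $\delta Q_a=0$: it kills $\theta$ and $\lambda$, and sends $x^\mu$ to $\gamma^\mu_{ab}\lambda^b-\gamma^\mu_{ba}\lambda^b=0$.

A derivation that kills $\lambda$ is uniquely of the form $u^aQ_a+w^\mu\partial_\mu$ with $u^a,w^\mu\in A$, as one sees by evaluating on $\theta$ and then on $x$. By the Leibniz rule,
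$$\delta(u^aQ_a+w^\mu\partial_\mu)=(du^a)\,Q_a+(dw^\mu)\,\partial_\mu . \tag{2}$$

Now let $X\in\operatorname{Conf}_0$, and write $X\lambda=-\alpha\lambda-\beta\theta$ with $\alpha,\beta\in\mathcal C\otimes\operatorname{End}\Sigma$. The only relations in $A_2$ are the $\mathcal C$-linear combinations of the $q^\mu$. So (1) amounts to the polynomial identities
$$\gamma(\beta\theta,\lambda)=0,\qquad 2\gamma(\alpha\lambda,\lambda)=\alpha'\gamma(\lambda,\lambda) \tag{3}$$
for some $\alpha'\in\mathcal C\otimes\operatorname{End}V$. The first says that $\beta$ takes values in $\Sigma_0=0$. The second, polarized, says that $g=(\alpha,\alpha')$ lies in $\mathcal C\otimes\mathfrak g_0$. Hence $X-\hat g$ kills $\lambda$, and $X$ has a unique expression
$$X=\hat g+u^aQ_a+w^\mu\partial_\mu,\qquad u^a\in A_1,\quad w^\mu\in A_2 .$$

As a vector space, $\operatorname{Conf}_+/I=T\oplus\operatorname{Conf}_0$. Dividing by the image of $\phi$ removes $T$ and the $\hat g$, and reduces each $w^\mu$ modulo the $\omega^\nu$. With $\bar A=\mathcal C[\theta,\lambda]/(q^\mu,\omega^\mu)$, we obtain
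$$\operatorname{coker}\phi=(\bar A_1\otimes\Sigma)\oplus(\bar A_2\otimes V). \tag{4}$$
By (2), and since $d=d_K$ modulo the $\omega^\mu$, the differential on (4) is $d_K\otimes1$.

**Step 4: the contraction.** Let $\kappa=\theta^a\partial/\partial\lambda^a$. By the symmetry of $\gamma$,
$$\kappa q^\mu=-2\omega^\mu,\qquad \kappa\omega^\mu=-\gamma^\mu_{ab}\theta^a\theta^b=0,$$
so $\kappa$ acts on $\bar A$. Moreover
$$d_K\kappa+\kappa d_K=\theta^a\frac{\partial}{\partial\theta^a}+\lambda^a\frac{\partial}{\partial\lambda^a},$$
which is multiplication by $n$ on $\bar A_n$. Thus $\kappa/n$ contracts $\bar A_n$ for $n\ge1$. So the complex (4) is acyclic, and $\phi$ is a quasi-isomorphism. ∎

The proof works on every open set and commutes with restriction, so the theorem holds both for sheaves and for their sections. Nothing below is needed for it.

## 3. Consequences

In this section $\Sigma_0=0$.

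### Universal component fields

Let $\delta_0$ be the level-preserving part of $\delta$. The component fields of [1] are the cohomology of $\delta_0$.

**Corollary 1** ([1, §3.2]). *The component fields of level $-2$ are the vector fields. Those of level $-1$ form the free $\mathcal C$-module on the $Q_a$. The complex $(\operatorname{Conf}_0,\delta_0)$ is quasi-isomorphic to*
$$\mathcal C\otimes\mathfrak g_0\longrightarrow\mathcal C\otimes\operatorname{End}V,\qquad g\mapsto g_2,$$
*placed in degrees $0$ and $1$.*

*Proof.* Level $-2$ is $T$, concentrated in degree zero.

At level $-1$, condition (1) forces $X\lambda\in\mathcal C\otimes\Sigma_0=0$. By (2), the complex is then $(\mathcal C\otimes\Sigma)\oplus(A_1\otimes V)$ with differential $d_K\otimes 1$. The summand $A_1\otimes V=\bar A_1\otimes V$ is contractible.

At level $0$, the $\hat g$ and $\hat f$ span the displayed two-term complex, since $[e,g]_\nu=(g_2)^\mu_\nu\partial_\mu$. The quotient by this subcomplex is (4). ∎

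### Conformal structures

Suppose the image of $\mathfrak g_0$ in $\operatorname{End}V$ is $\mathfrak{co}(V)=\mathfrak{so}(V)\oplus\mathfrak{gl}(1)$. Let $\mathcal L_{\rm conf}$ be the frame algebra of $\mathfrak{co}(V)$. The map $g\mapsto g_2$ and the theorem give the following.

**Corollary 2.** *There are strict maps of dg Lie algebras*
$$\operatorname{Conf}_+\longrightarrow\operatorname{Conf}_+/I\xleftarrow{\ \simeq\ }\mathcal L_{\mathfrak g_0}\longrightarrow\mathcal L_{\rm conf},$$
*and hence a map of formal moduli problems from even superconformal structures to conformal structures.*

**Remark.** The corresponding corollary in [1] speaks of a strict map $\operatorname{Conf}_+\to\mathcal L_{\rm conf}$. It should be read as the zigzag above, because in general no strict map $p$ satisfies both $p(\partial_\mu)=\partial_\mu$ and $p(\hat e)=e$.

To see this, take four-dimensional $\mathcal N=1$ supersymmetry on $\mathbb R^4$, and suppose $p(\partial_\mu)=\partial_\mu$. The derivations $s^a_b\theta^b\partial/\partial\theta^a$, with $s$ constant and traceless, form a simple Lie algebra $\mathfrak{sl}(\Sigma)$ of dimension $15$. They commute with the $\partial_\mu$, so $p$ sends them into the constant sections $V\oplus\mathfrak{co}(V)$. That space has dimension $11$, so $p$ kills $\mathfrak{sl}(\Sigma)$. The span of the $\lambda^a\theta^b\partial_\mu$ is a sum of nontrivial irreducible $\mathfrak{sl}(\Sigma)$-modules, so $p$ kills it too. Hence $p(\hat e)=0$.

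## 4. Degenerate brackets

Now allow any $\Sigma_0$. Since $\mathfrak g_0$ preserves $\Sigma_0$, the pairs $(b,0)$ with $b\in\operatorname{Hom}(\Sigma,\Sigma_0)$ form an ideal $\mathfrak k\subset\mathfrak g_0$. It acts trivially on $V$, so the frame algebra $\mathcal L_{\mathfrak g_0/\mathfrak k}$ is defined.

**Proposition.** *For every surjective $\gamma$, the dg Lie algebras $\operatorname{Conf}_+/I$ and $\mathcal L_{\mathfrak g_0/\mathfrak k}$ are quasi-isomorphic. The map $\phi$ is a quasi-isomorphism if and only if $\Sigma_0=0$.*

*Proof.* The only change in Section 2 is that (3) now allows any $\beta\in\mathcal C\otimes\mathfrak k$. This adds to $\operatorname{Conf}_0$ a direct summand $N$ in degree $-1$, consisting of the derivations $\iota_\beta=-(\beta\theta)^a\partial/\partial\lambda^a$. They kill the $\omega^\mu$. Evaluating on generators gives
$$\delta\iota_\beta\equiv\hat\beta,\quad [\hat\xi,\iota_\beta]=\iota_{\xi(\beta)},\quad [\hat g,\iota_\beta]=\iota_{[g,\beta]},\quad [\hat f,\iota_\beta]\equiv0,\quad [\iota_\beta,\iota_{\beta'}]=0 .$$
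So $\mathcal L'=\phi(\mathcal L_{\mathfrak g_0})\oplus N$ is a dg Lie subalgebra of $\operatorname{Conf}_+/I$. The quotient by it is again (4), so its inclusion is a quasi-isomorphism.

The $\iota_\beta$ and $\hat\beta$ span an acyclic dg ideal of $\mathcal L'$ with quotient $\mathcal L_{\mathfrak g_0/\mathfrak k}$. This proves the first claim.

The complex $\mathcal L'/\phi(\mathcal L_{\mathfrak g_0})\cong N$ is concentrated in one degree. It is therefore acyclic exactly when it vanishes, that is, when $\Sigma_0=0$. ∎

For example, take $V=0$ and $\dim\Sigma=1$. Then $\mathfrak k=\mathfrak g_0$, so $\operatorname{Conf}_+/I$ is acyclic, while $\mathcal L_{\mathfrak g_0}=\mathfrak{gl}(1)$ is not. So without the premise $\Sigma_0=0$, no other choice of embedding would make (c) true.

## Appendix. The underlying multiplet

A separate theorem of [1, §2.3] describes $\operatorname{Conf}$ as a multiplet. It is independent of everything above and needs no hypothesis on $\gamma$. For completeness we prove it directly. The three-term presentation is that of [1]; we only make the map and the acyclicity explicit.

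Define $\varphi:A\otimes\Sigma\to A\otimes V$ by $\varphi(u)=\gamma(u,\lambda)$. The claim is that *$\operatorname{Conf}$ is equivariantly quasi-isomorphic to $(\operatorname{coker}\varphi,d)$.*

Put $D_a=\partial/\partial\theta^a-\gamma^\mu_{ab}\theta^b\partial_\mu$. By (1), every derivation is uniquely
$$X=w^\mu\partial_\mu+u^aD_a+z^a\frac{\partial}{\partial\lambda^a},\qquad \varphi(z)=0 .$$
With $\epsilon=(-1)^{|X|}$, evaluating on generators gives
$$\delta(w,u,z)=\bigl(dw+2\epsilon\varphi(u),\ du-\epsilon z,\ dz\bigr).$$
Hence $X\mapsto[w]$ is a surjective chain map onto $\operatorname{coker}\varphi$. It is $\mathfrak g_0\ltimes\mathfrak n$-equivariant, because the decomposition is $\mathfrak g_0$-invariant and supertranslations commute with $\partial_\mu$, $D_a$ and $\partial/\partial\lambda^a$.

Let $X$ be a cocycle in the kernel, say $w=\varphi(t)$. Subtracting a multiple of $\delta(0,t,0)$ makes $w=0$. Closedness then gives $\varphi(u)=0$, so $(0,0,u)$ is a derivation, and subtracting a multiple of $\delta(0,0,u)$ makes $u=0$. Closedness now gives $z=0$. Both primitives lie in the kernel, so the kernel is acyclic. ∎

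## References

[1] F. Hahner, S. Raghavendran, I. Saberi, B. R. Williams, *Local superconformal algebras*, arXiv:2410.08176 (2024).

[2] S. J. Gates, M. T. Grisaru, M. Roček, W. Siegel, *Superspace, or One Thousand and One Lessons in Supersymmetry*, Benjamin/Cummings, 1983.

[3] O. Hulík, R. Senghaas, *From pure spinor modules to superspace superfields*, arXiv:2611.18556 (2026).
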